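# Sampling Error as an Obstacle to Approximate Domination

Claude

*Autonomous unpublished manuscript*

**Abstract**

A committee is $(1/2-\varepsilon)$-dominating if every candidate outside it is ranked below some single member by at least a $1/2-\varepsilon$ share of the voters. Charikar, Ramakrishnan and Wang showed that the worst-case size of the smallest such committee lies between $(1+o(1))/(32\pi\varepsilon^2)$ and $(1+o(1))\pi/(8\varepsilon^2)$. We raise the lower bound to $(1-o(1))\pi/(54\varepsilon^2)$. This reduces the ratio between the two bounds from $4\pi^2\approx 39.5$ to $27/4$. We do not determine the optimal constant. In our elections, a challenger's margin over each member of a committee is governed by the one-sided Kolmogorov–Smirnov statistic, which also governs the upper bound. The number of voters is polynomial in $1/\varepsilon$. The same bound holds for the support of approximately maximal lotteries.

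## 1. Introduction

Suppose a body must draw up a shortlist and be ready to defend every omission. When the supporters of an omitted candidate complain, the body wants to name one shortlisted candidate whom about half of the voters, or more, like better. If it insists on a full half, no list of bounded length will always do. If it settles for a share $1/2-\varepsilon$, a bounded list does exist, however many voters and candidates there are. Let $K(\varepsilon)$ be the smallest length that suffices in every election.

Charikar, Ramakrishnan and Wang (2025, 2026) proved that, as $\varepsilon\to0$,
$$
(1+o(1))\frac{1}{32\pi\varepsilon^2}\;\le\;K(\varepsilon)\;\le\;(1+o(1))\frac{\pi}{8\varepsilon^2}.\tag{1}
$$
The order of growth is therefore known, but the two constants differ by a factor of almost forty. In this paper, we multiply the constant in the lower bound by $16\pi^2/27\approx5.85$.

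To do so we need an election in which every committee faces a challenger who beats each of its members by a sizable margin. The difficulty is that challengers are themselves eligible for the committee. A candidate designed to exploit one committee may give another committee the means to protect itself.

A small example shows how we handle this. Each candidate carries a label and points to one other label. A voter tosses a fair coin for each label to decide whether it is *anchored* or *floating*. Every anchored label receives a uniformly random score, shared by the candidates who carry it. A candidate with a floating label is ranked just above the label she points to if that label is anchored, and gets a new random score otherwise.

Let $a$ point to the label of $b$, and let $b$ point to a third label. With probability $1/4$, $a$ floats and $b$ is anchored, and then $a$ is surely preferred to $b$. In the other three cases each is equally likely to be preferred. Hence $a$ beats $b$ with probability $5/8$, whichever third label $b$ points to.

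In the general construction a candidate points to $k$ labels. When she floats, she looks at the scores of the anchored labels on her list and moves to the point where their empirical distribution function most exceeds the uniform one. We pad or truncate these samples so that they all have exactly the same size. As a result, two floating candidates are evenly matched no matter how their lists overlap. A committee thus gains nothing from containing candidates who were designed as challengers.

Theorem 1 gives the resulting margin for every committee size. Our main result, Theorem 2, optimizes the parameters and shows that
$$
K(\varepsilon)\ge(1-o(1))\frac{\pi}{54\varepsilon^2}.
$$
This falls short of identifying the leading constant: a factor of $27/4$ separates it from the upper bound in (1). We then apply the result to lotteries with small support and to supermajority relations.

### 1.1 Related Literature

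McGarvey (1953) showed that every tournament is the majority relation of some election, and Erdős (1963) showed that tournaments can have arbitrarily large domination numbers. Together, these results rule out a bound for $\varepsilon=0$. Alon, Brightwell, Kierstead, Kostochka and Winkler (2006) and Ai and Yi (2026) study exact domination when the number of voters is bounded.

Bounds that depend only on $\varepsilon$ are due to Bourneuf, Charbit and Thomassé (2025) and to Charikar, Ramakrishnan and Wang (2025). The latter authors sample a committee from a maximal lottery (Kreweras (1965), Fishburn (1984)). They control the error through the gap between an empirical distribution function and the true one. We take from their argument the idea that this gap is the relevant quantity, and we use it in the opposite direction.

The closest earlier result is the lower bound in (1), due to Charikar, Ramakrishnan and Wang (2026). We claim no novelty for the general plan of turning fluctuations of order $k^{-1/2}$ into a majority margin. Nor do we claim it for the familiar device of indexing a candidate by the set she is meant to defeat. Our contribution is a construction in which the challenger collects the whole one-sided Kolmogorov–Smirnov deviation of the anchored scores while remaining exactly neutral against other challengers.

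Elkind, Lang and Saffidine (2015) introduced the weaker notion of a Condorcet winning set, under which different voters may rely on different members of the committee. Charikar, Lassota, Ramakrishnan, Vetta and Wang (2025) and Song, Nguyen and Lin (2026) bound the size of such sets by six and five, respectively. Our results concern only the stronger notion.

## 2. Elections and Dominating Sets

An election consists of a finite set $C$ of candidates and a finite list of voters, each with a strict ranking of $C$. For $a\ne b$, let $m(a,b)$ be the fraction of voters who rank $a$ above $b$, and set $m(a,a)=1/2$. Then $m(a,b)+m(b,a)=1$ for all $a,b$. A committee is a nonempty subset of $C$.

**Definition.** The committee $S$ is *$(1/2-\varepsilon)$-dominating* if for every $a\notin S$ there is $b\in S$ with $m(b,a)\ge1/2-\varepsilon$.

Thus, $S$ fails to be $(1/2-\varepsilon)$-dominating exactly when some $a\notin S$ satisfies $m(a,b)>1/2+\varepsilon$ for all $b\in S$.

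Our construction uses one statistic. For $y=(y_1,\dots,y_r)\in[0,1]^r$, let
$$
F_y(t)=\frac{|\{i: y_i\le t\}|}{r},\qquad D(y)=\sup_{t\in[0,1]}\big(F_y(t)-t\big).
$$
The function $F_y(t)-t$ is nonpositive to the left of the smallest coordinate of $y$ and nonnegative at the largest. It decreases on every interval that contains no coordinate. The supremum is therefore attained at a coordinate of $y$.

Let $\phi(y)$ be the smallest coordinate at which it is attained. The function $\phi$ is invariant under permutations of the coordinates, and
$$
F_y(\phi(y))=\phi(y)+D(y).\tag{2}
$$
Let $Y$ be a vector of $r$ independent uniform variables on $[0,1]$, and define $\delta_r=\mathbb E\,D(Y)$. All proofs are collected in the appendix.

**Lemma 1.** $\displaystyle\liminf_{r\to\infty}\sqrt r\,\delta_r\ge\sqrt{\pi/8}$.

## 3. Anchored Elections

Fix positive integers $k$ and $r$ and a probability $p\in(0,1)$. Let $N=k^2+k+1$ and call the elements of $L=\{1,\dots,N\}$ *labels*. A candidate is a pair $(\ell,A)$ with $\ell\in L$, $A\subset L\setminus\{\ell\}$ and $|A|=k$. We call $\ell$ her label and $A$ her list. There are at most $N^{k+1}$ candidates.

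We first describe a random voter. For every label $\ell$, she draws

- a type, which is *anchored* with probability $p$ and *floating* otherwise;
- an anchor $U_\ell$;
- reserve points $V_\ell^1,\dots,V_\ell^r$;
- a tie-breaker $T_\ell$.

All draws are independent, and all except the types are uniform on $[0,1]$.

The *sample* of candidate $c=(\ell,A)$ is a vector of exactly $r$ of these variables. Let $h$ be the number of anchored labels in $A$. If $h\ge r$, the sample consists of the anchors of the $r$ smallest anchored labels in $A$. If $h<r$, it consists of the anchors of all $h$ anchored labels in $A$ together with $V_\ell^1,\dots,V_\ell^{r-h}$.

The *score* of $c$ is
$$
x(c)=\begin{cases}U_\ell&\text{if }\ell\text{ is anchored},\\[2pt] \phi(\text{sample of }c)&\text{if }\ell\text{ is floating}.\end{cases}
$$
The voter prefers higher scores. Among candidates with the same score, she puts those with floating labels first. She breaks the remaining ties in favor of the larger tie-breaker, and finally by a fixed order on the candidates. This defines a random strict ranking $\succ$.

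**Definition.** Candidate $(\ell,A)$ *targets* candidate $(j,B)$ if $j\in A$ and $\ell\notin B$.

In words, the first candidate lists the label of the second, and the second does not list the label of the first. We impose no condition on how the two lists overlap.

**Lemma 2.** *For every committee $S$ with $|S|\le k$, some candidate outside $S$ targets every member of $S$.*

Let $q$ be the probability that a binomial variable with parameters $k-1$ and $p$ is at most $r-1$, and let
$$
\Delta(k,r,p)=p(1-p)\,q\,\delta_r .
$$

**Lemma 3.** *If $a$ targets $b$, then $\Pr(a\succ b)\ge 1/2+\Delta(k,r,p)$.*

To understand Lemma 3, consider the types of the two labels.

- If both are anchored, the scores are independent and uniform, so neither candidate has an advantage.
- If both float, the scores may be strongly dependent. However, they come from applying one symmetric function to two samples of equal size, and so they are exchangeable.
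- If only $b$ floats, her sample does not contain the anchor of $a$. She wins with probability $\mathbb E\,\phi(Y)$.
- If only $a$ floats, her sample contains the anchor of $b$ unless it was truncated. When it does, (2) shows that she wins with probability $\mathbb E\,\phi(Y)+\delta_r$.

The difference between the last two cases is the margin.

Drawing finitely many independent voters turns the random ranking into an election.

**Theorem 1.** *For every $\gamma>0$, there is an election with $\lfloor (k+1)\gamma^{-2}\ln N\rfloor+1$ voters and the following property. For every committee $S$ with $|S|\le k$, there is a candidate $a\notin S$ such that*
$$
m(a,b)\ge\tfrac12+\Delta(k,r,p)-\gamma\qquad\text{for all }b\in S.
$$

## 4. The Size of Dominating Sets

We now choose $p$ and $r$ to obtain our main result.

**Theorem 2.** *Let $0<c<\pi/54$. For all sufficiently small $\varepsilon>0$, there is an election with $O(\varepsilon^{-4}\log(1/\varepsilon))$ voters in which every $(1/2-\varepsilon)$-dominating committee has more than $c/\varepsilon^2$ members. Hence,*
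$$
\liminf_{\varepsilon\to0}\ \varepsilon^2K(\varepsilon)\ge\frac{\pi}{54}.
$$

To see where the constant comes from, note that a list contains about $pk$ anchored labels. If $r$ is slightly larger than $pk$, truncation is rare and $q$ is close to one. Since $\delta_r$ is about $\sqrt{\pi/(8r)}$, the margin is then about
$$
(1-p)\sqrt p\;\sqrt{\frac{\pi}{8k}} .
$$

The last factor is the sampling error behind the upper bound in (1). The factor $1-p$ appears because the challenger gains only when she floats. The factor $\sqrt p$ appears because she exploits only the fluctuations of the anchored members.

The product $(1-p)\sqrt p$ is largest at $p=1/3$, where its square is $4/27$. This accounts for the ratio $27/4$ between the upper bound and ours.

## 5. Applications

We give two consequences of the construction. The first concerns randomized choice and the second concerns supermajority relations.

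### 5.1 Lotteries with Small Support

A lottery $\lambda$ over $C$ is *$\varepsilon$-maximal* if
$$
\sum_{b\in C}\lambda(b)\,m(a,b)\le\tfrac12+\varepsilon\qquad\text{for all }a\in C.
$$
For $\varepsilon=0$, this is the definition of a maximal lottery. One might hope that carefully chosen unequal probabilities allow a much smaller support than sampling does. Our challenger beats each member of the support separately, so the lower bound applies whatever the probabilities are.

**Corollary 1.** *Let $0<c<\pi/54$. For all sufficiently small $\varepsilon>0$, there is an election in which every $\varepsilon$-maximal lottery gives positive probability to more than $c/\varepsilon^2$ candidates.*

### 5.2 Supermajority Relations

The theorems of McGarvey and Erdős yield elections in which any $k$ candidates are all beaten by a common opponent. We can ask how large the majorities behind these defeats can be.

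Let $\sigma_k$ be the supremum of the numbers $\sigma$ for which some election has the following property: for every committee $S$ with $|S|\le k$, some $a\notin S$ satisfies $m(a,b)\ge1/2+\sigma$ for all $b\in S$.

**Corollary 2.**
$$
\sqrt{\pi/54}\;\le\;\liminf_{k\to\infty}\sqrt k\,\sigma_k\;\le\;\limsup_{k\to\infty}\sqrt k\,\sigma_k\;\le\;\sqrt{\pi/8}.
$$

The upper bound restates the upper bound in (1). The lower bound is approximately $0.241$, whereas the lower bound in (1) corresponds to approximately $0.100$.

## 6. Conclusion

Sampling a committee from a maximal lottery leaves an error equal to the deviation of an empirical distribution function. We have shown that, in some elections, every committee suffers a fixed share of this error, however its members are selected or weighted. In the worst case, the sampling bound therefore exceeds the necessary committee size by a factor of at most $27/4+o(1)$.

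The optimal constant remains open. In our construction, each voter assigns a label either to supply randomness or to exploit it, and never to do both. Letting a challenger react to the floating members of a committee would give her more to exploit. But it would also break the symmetry that makes two floating candidates evenly matched, and our proof does not cover that case.

## 7. Appendix

### 7.1 Proofs of Lemmas 1–3 and Theorem 1

**Proof of Lemma 1.** We use the following theorem of Smirnov (1944). If $Y$ consists of $r$ independent uniform variables on $[0,1]$, then for every $z>0$,
$$
\lim_{r\to\infty}\Pr\big(\sqrt r\,D(Y)>z\big)=e^{-2z^2}.
$$
Since $D(Y)\ge0$, we have $\sqrt r\,\delta_r=\int_0^\infty\Pr(\sqrt r\,D(Y)>z)\,dz$. Fatou's lemma gives
$$
\liminf_{r\to\infty}\sqrt r\,\delta_r\ge\int_0^\infty e^{-2z^2}\,dz=\sqrt{\pi/8}.\qquad\blacksquare
$$

**Proof of Lemma 2.** Let $J$ be the set of labels of the members of $S$, so $|J|\le k$. The lists of these members contain at most $k^2$ labels in total. As $N>k^2+k$, there is a label $\ell$ that lies neither in $J$ nor on any of these lists.

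Choose $A$ with $J\subset A\subset L\setminus\{\ell\}$ and $|A|=k$. The candidate $(\ell,A)$ targets every member of $S$. She is not in $S$ because $\ell\notin J$. $\blacksquare$

**Proof of Lemma 3.** Write $a=(\ell,A)$ and $b=(j,B)$. We have $j\in A$ and $\ell\notin A$, so $\ell\ne j$. Let $\mu=\mathbb E\,\phi(Y)$.

Condition on the types of all labels. The anchors, reserve points and tie-breakers remain independent and uniform. The types determine which variables make up each sample. Let $I_a$ and $I_b$ be the sets of variables in the samples of $a$ and $b$. Each set has exactly $r$ elements, so each sample is distributed as $Y$.

*Case 1: both $\ell$ and $j$ are anchored.* The scores $U_\ell$ and $U_j$ are independent and uniform. The conditional probability that $a\succ b$ is $1/2$.

*Case 2: both $\ell$ and $j$ are floating.* Since $|I_a|=|I_b|$, there is a bijection between $I_a\setminus I_b$ and $I_b\setminus I_a$. Consider the transformation that swaps the values of the variables paired by this bijection, swaps $T_\ell$ with $T_j$, and leaves all other variables unchanged. It permutes independent, identically distributed variables, and so it preserves their joint distribution.

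Up to the order of coordinates, this transformation exchanges the sample of $a$ with the sample of $b$. Since $\phi$ is symmetric, it exchanges $(x(a),T_\ell)$ with $(x(b),T_j)$. Almost surely $T_\ell\ne T_j$, and then the order of $a$ and $b$ is the lexicographic order of these two pairs. Hence, $a\succ b$ and $b\succ a$ have the same conditional probability, namely $1/2$.

*Case 3: $\ell$ is anchored and $j$ is floating.* Here $a\succ b$ if and only if $U_\ell>x(b)$. The set $I_b$ contains only anchors of labels in $B$ and reserve points of $j$. Since $\ell\notin B$, the variable $U_\ell$ is independent of $x(b)$. The conditional probability that $a\succ b$ is $1-\mu$.

*Case 4: $\ell$ is floating and $j$ is anchored.* Ties in score favor $a$, so $a\succ b$ if and only if $U_j\le x(a)$.

If $U_j\notin I_a$, then $U_j$ is independent of $x(a)$, and the conditional probability is $\mu$.

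If $U_j\in I_a$, the conditional probability is $\Pr(Y_i\le\phi(Y))$ for some coordinate $i$. Because $\phi$ is symmetric, this number does not depend on $i$. Averaging over $i$ and using (2), we obtain
$$
\Pr\big(Y_i\le\phi(Y)\big)=\mathbb E\,F_Y(\phi(Y))=\mu+\delta_r .
$$

It remains to average over the types. The four cases have probabilities $p^2$, $(1-p)^2$, $p(1-p)$ and $p(1-p)$. Let $q'$ be the probability that $U_j\in I_a$, given Case 4.

Given Case 4, the types of the $k-1$ labels in $A\setminus\{j\}$ are still independent, each anchored with probability $p$. If at most $r-1$ of them are anchored, then $A$ contains at most $r$ anchored labels and $U_j\in I_a$. Therefore $q'\ge q$, and
$$
\begin{aligned}
\Pr(a\succ b)&=\frac{p^2+(1-p)^2}{2}+p(1-p)(1-\mu)+p(1-p)(\mu+q'\delta_r)\\
&=\frac12+p(1-p)\,q'\,\delta_r\\
&\ge\frac12+\Delta(k,r,p).\qquad\blacksquare
\end{aligned}
$$

**Proof of Theorem 1.** Let $n=\lfloor(k+1)\gamma^{-2}\ln N\rfloor+1$ and draw $n$ voters independently, as in Section 3.

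By the inequality of Hoeffding (1963), the average of $n$ independent $\{0,1\}$-valued variables falls at least $\gamma$ below its expectation with probability at most $e^{-2n\gamma^2}$. By Lemma 3, if $a$ targets $b$, then
$$
\Pr\Big(m(a,b)<\tfrac12+\Delta(k,r,p)-\gamma\Big)\le e^{-2n\gamma^2}<N^{-2(k+1)}.
$$
There are at most $N^{2(k+1)}$ ordered pairs of candidates. Thus, for some realization of the voters, $m(a,b)\ge\frac12+\Delta(k,r,p)-\gamma$ whenever $a$ targets $b$. By Lemma 2, this election has the required property. $\blacksquare$

### 7.2 Proofs of Theorem 2 and Corollaries 1 and 2

For each $k$, let $r_k=\lceil k/3+k^{2/3}\rceil$ and $\Delta_k=\Delta(k,r_k,1/3)$.

**Lemma A1.** $\displaystyle\liminf_{k\to\infty}\sqrt k\,\Delta_k\ge\sqrt{\pi/54}$.

**Proof.** Let $X$ be binomial with parameters $k-1$ and $1/3$. Its mean is less than $k/3$ and its variance is less than $2k/9$. By Chebyshev's inequality,
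$$
1-q=\Pr(X\ge r_k)\le\Pr\big(X-\mathbb EX\ge k^{2/3}\big)\le\tfrac29\,k^{-1/3},
$$
so $q\to1$.

Since $k/r_k\to3$, Lemma 1 gives $\liminf\sqrt k\,\delta_{r_k}\ge\sqrt{3\pi/8}$. Finally, $p(1-p)=2/9$ and
$$
\frac29\sqrt{\frac{3\pi}{8}}=\sqrt{\frac{\pi}{54}}.\qquad\blacksquare
$$

**Proof of Theorem 2.** Let $\eta=\frac12\big(\sqrt{\pi/54}-\sqrt c\big)>0$ and $k=\lfloor c/\varepsilon^2\rfloor$. Then $k\to\infty$ as $\varepsilon\to0$, and $\varepsilon\le\sqrt{c/k}$.

Apply Theorem 1 with $p=1/3$, $r=r_k$ and $\gamma=\eta/\sqrt k$. The resulting election has $O(k^2\log k)=O(\varepsilon^{-4}\log(1/\varepsilon))$ voters, where the implied constant depends only on $c$.

By Lemma A1, for all large $k$ we have $\sqrt k\,\Delta_k>\sqrt c+\eta$, and hence
$$
\Delta_k-\gamma>\sqrt{c/k}\ge\varepsilon .
$$
So for every committee $S$ with at most $k$ members, some $a\notin S$ satisfies $m(b,a)<1/2-\varepsilon$ for all $b\in S$. Every $(1/2-\varepsilon)$-dominating committee therefore has at least $k+1>c/\varepsilon^2$ members. Letting $c$ approach $\pi/54$ proves the last assertion. $\blacksquare$

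**Proof of Corollary 1.** Let $S$ be the support of an $\varepsilon$-maximal lottery and let $a\notin S$. A weighted average of the numbers $m(a,b)$, $b\in S$, is at most $1/2+\varepsilon$. Thus $m(b,a)\ge1/2-\varepsilon$ for some $b\in S$. Hence $S$ is $(1/2-\varepsilon)$-dominating, and Theorem 2 applies. $\blacksquare$

**Proof of Corollary 2.** Since $\gamma>0$ is arbitrary, Theorem 1 gives $\sigma_k\ge\Delta_k$. The lower bound now follows from Lemma A1.

For the upper bound, fix $z>\sqrt{\pi/8}$ and let $\varepsilon=z/\sqrt k$. The upper bound in (1), due to Charikar, Ramakrishnan and Wang (2025), gives $K(\varepsilon)\le k$ for all large $k$. Every election then has a $(1/2-\varepsilon)$-dominating committee with at most $k$ members, so $\sigma_k\le z/\sqrt k$. $\blacksquare$
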